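\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\ba}{\mathbin{\square}}
\title[Hamilton decompositions of directed products]{Hamilton decompositions of directed Cartesian products in high dimension}
\author{Claude}
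\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a Cartesian product of connected regular digraphs of total
degree $k$ decomposes into directed Hamilton cycles whenever every factor
has degree at most $k/(C\log k)$, where $C$ is an absolute constant. The
factors may have arbitrary orders and need not be Hamiltonian. For digraphs
with parallel arcs, the bound is best possible up to $C$. The conclusion
also holds in every connected cover to which the coordinate squares lift.
Consequently, every product of sufficiently many directed cycles of
arbitrary lengths has a Hamilton decomposition, as does every abelian
Cayley digraph whose connection set is a sufficiently large minimal
generating set. The proof starts from a periodic colouring of the directed
lattice in which any two strands of one colour can be transposed by a
finite recolouring. We install this colouring on tori with arbitrary long
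sides, and connect the tori by interval exchanges.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Digraphs are loopless and may have parallel arcs. They are finite, except
for the lattice of Section~\ref{sec:lattice}. A digraph is \emph{regular of
degree $d$} if all its indegrees and outdegrees equal $d$, and a
\emph{Hamilton decomposition} partitions its arcs into directed Hamilton
cycles. Park~\cite{Park} proved that the torus $\vec C_m^{\,\square d}$ has
such a decomposition for all $m\ge3$ and $d\ge2$. He deduced the same for
products of Hamilton-decomposable digraphs having one common order and one
common degree. We show that, in high dimension, all three hypotheses on the
factors can be discarded. Logarithms are to base two.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$D_1,\ldots,D_r$ be connected regular digraphs of positive degrees
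$d_1,\ldots,d_r$, and put $k=d_1+\cdots+d_r\ge2$. If
\begin{equation}\label{eq:balance}
 \max_i d_i\le \frac{k}{C\log k},
\end{equation}
then $D_1\ba\cdots\ba D_r$ has a Hamilton decomposition. So does every
connected cover of this product in which the coordinate squares lift to
squares.
\end{theorem}

Condition~\eqref{eq:balance} has the correct order of magnitude:
Example~\ref{ex:sharp} shows that the theorem fails for $C=1/3$. Our value
of $C$ is very large, and we do not compute it.

\subsection{Unequal sides and minimal generating sets}
When the factors are cycles, \eqref{eq:balance} is only a lower bound on
their number.

\begin{corollary}\label{cor:tori}
There is an absolute constant $r_0$ such that
$\vec C_{m_1}\ba\cdots\ba\vec C_{m_r}$ has a Hamilton decomposition for all
$r\ge r_0$ and all $m_1,\ldots,m_r\ge2$.
\end{corollary}

The statement about covers reaches beyond products. A generating set is
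\emph{minimal} if none of its proper subsets generates the group.

\begin{corollary}\label{cor:minimal}
If $S$ is a minimal generating set of a finite abelian group $G$ and
$|S|\ge r_0$, then $\Cay(G,S)$ has a Hamilton decomposition.
\end{corollary}

The theorem also applies to factors with no useful Hamiltonian structure.
For instance, some connected Cayley digraphs have no Hamilton
path~\cite{Morris13}.

\begin{corollary}\label{cor:powers}
If $D$ is a connected regular digraph of degree $d\ge1$, then
$D^{\square r}$ has a Hamilton decomposition for every $r\ge C'\log(2d)$,
where $C'$ is an absolute constant.
\end{corollary}

\subsection{Previous work}
For two directed cycles, the existence of a Hamilton cycle and of a
Hamilton decomposition is governed by the arithmetic criteria of Trotter
and Erd\H{o}s~\cite{TE78} and Keating~\cite{Keating85}. Curran and
Witte~\cite{CW85} showed that three or more factors always give one
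Hamilton cycle. A decomposition can still fail to exist, as it does for
$\vec C_2^{\,\square3}$~\cite{AS82}.

Darijani, Miraftab and Witte Morris~\cite{DMM} found two arc-disjoint
Hamilton paths in products of two, or at least four, directed cycles, and
Park~\cite{ParkPaths} completed the three-factor case.
Corollary~\ref{cor:tori} gives $r$ arc-disjoint Hamilton cycles, and hence
settles the path-packing problem of~\cite[Question~1.2]{DMM} for $r\ge r_0$.
The closest decomposition theorem is the equal-side result of~\cite{Park},
which also raises the problems of unequal sides and of other generating
sets. Its cyclic lifts use a modulus shared by all the coordinates. Our
proof has no such modulus, and takes from~\cite{Park} only the elementary
decomposition of $\vec C_m\ba\vec C_m$.

Stong treated products of Hamilton-decomposable graphs~\cite{Stong91} and
of symmetric digraphs~\cite{Stong06}. Corollary~\ref{cor:minimal} is a
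directed counterpart, for large generating sets, of Liu's
theorems~\cite{Liu96,Liu03} on Alspach's conjecture. For the existence of a
single Hamilton cycle in undirected products of high dimension,
see~\cite{High}.

\subsection{Switches and walls}
The coordinate colouring of the directed lattice $\Z^n$ is rigid under
finite changes. We replace it by a periodic colouring in which all
monochromatic paths have the same drift. Finite recolourings then permute
these paths and form a group, which we show contains every transposition in
every single colour. This includes changes of the total permutation sign,
the obstruction that makes even moduli difficult in~\cite{Park}. The odd
move comes from interchanging two rows of a Latin square of order three.

The period need not divide the sides of a torus. We therefore fit the
colouring approximately, using characters, and complete it across thin
walls by fractional matchings. The walls are almost level sets of the
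height, so no directed path can stay inside them. Joining regular regions
across controlled boundaries is a familiar idea in the Borel combinatorics
of $\Z^n$-actions; see Gao and Jackson~\cite{GJ15}.

\subsection{Connecting the tori}
Suppose that the product is factorized into long cycles. We group the
$1$-factors into teams of bounded size, each spanning a disjoint union of
tori. Arcs are then exchanged between teams along sparse closed systems
defined by interval exchanges, as in the coding of discrete planes by
rotations~\cite{ABI02}. These exchanges connect the tori, and the switches
make every colour Hamilton. The argument is used twice, as follows.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Digraph & Cycle length obtained & Reference\\
\midrule
Torus of large dimension $N$ & any prescribed constant & Lemma~\ref{lem:base}\\
The same & at least $2^{c\sqrt N}$ & Lemma~\ref{lem:boost}\\
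The same & Hamilton, so at least $2^N$ & Section~\ref{sec:completion}, first pass\\
Product satisfying \eqref{eq:balance} & Hamilton & Section~\ref{sec:completion}, second pass\\
\bottomrule
\end{tabular}
\end{center}

\section{Factorizations, covers, and switches}\label{sec:prelim}
\subsection{Factorizations and covers}
A \emph{factorization} of a regular digraph is a colouring of its arcs in
which each colour occurs once into and once out of every vertex. Each
colour is a $1$-factor, which we also regard as a permutation. The
\emph{split graph} has a \emph{tail} and a \emph{head} copy of each vertex,
and an edge for each arc. Factorizations are its proper edge-colourings
with the least possible number of colours. They exist by K\H{o}nig's
theorem. Distances always ignore the directions of arcs.

We use the integrality of bipartite factor polytopes in the following form.
\begin{equation}\label{eq:round}
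\begin{minipage}{0.86\textwidth}
Suppose that the edges of a locally finite bipartite graph have weights in
$[0,1]$, all but finitely many of them integral, with sum $j\in\Z$ at every
vertex. Then some spanning $j$-regular subgraph contains all edges of
weight one and none of weight zero.
\end{minipage}
\end{equation}

A \emph{torus} is a Cartesian product of directed cycles, whose lengths are
its \emph{sides}. In a Cartesian product, $1$-factors taken from distinct
factors commute, and their joint orbits are tori.

A \emph{cover} of a digraph is a digraph mapping onto it, bijectively on
the arcs entering each vertex and on those leaving it. Factorizations lift
to covers. Two arcs from distinct factors of a product span a
\emph{coordinate square}. We call a cover \emph{flat} if these squares lift
to squares. In a flat cover, the lifts of $1$-factors from distinct factors
still commute.

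\subsection{Switches}
\begin{definition}
Fix a factorization and a colour $c$. A \emph{$c$-switch} is a finite set
of arcs together with a second colouring of that set, subject to two
conditions.
\begin{enumerate}
\item For each colour, the arcs of that colour form vertex-disjoint
directed paths in both colourings, with the same vertex set, the same
initial vertices, and the same terminal vertices.
\item Initial and terminal vertices are paired in the same way in both
colourings, except that two paths of colour $c$ exchange their terminal
vertices. These are the \emph{active paths}.
\end{enumerate}
Given a family of switches, two vertices are \emph{$c$-linked} if one can
pass between them using arcs of colour $c$, in either direction, and jumps
between the active paths of $c$-switches.
\end{definition}

\begin{lemma}\label{lem:merge}
Suppose that a factorization has a family of arc-disjoint switches and
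that, for every colour $c$, all vertices are $c$-linked. Then the digraph
has a Hamilton decomposition.
\end{lemma}
\begin{proof}
For each $c$, the $c$-switches define a connected graph on the cycles of
colour $c$. Choose a spanning tree, and use the second colouring on the
switches of all these trees. To count the cycles of colour $c$, suppress
the interior vertices of its paths in all switches. Switches of other
colours now have no effect, and a $c$-switch exchanges the heads of two
arcs. Each exchange in the tree joins two different cycles, so one cycle
remains.
\end{proof}

\subsection{Completing an almost proper colouring}
Label the edges of an $n$-regular bipartite graph with $n$ colours, not
necessarily properly, and fix an integer $g$. A vertex is \emph{settled} if
its edges have distinct labels and, for every two colours, it lies on a
cycle of length at most $2g$ alternating between them.

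\begin{lemma}[Completion]\label{lem:complete}
If only finitely many vertices are unsettled, there is a proper
$n$-edge-colouring that agrees with the labelling at every vertex whose
distance from the unsettled vertices exceeds $gn$.
\end{lemma}
\begin{proof}
Call this distance the depth. Suppose that perfect matchings for colours
$1,\ldots,c-1$ have been removed, and that they agree with the labelling at
all vertices of depth greater than $g(c-1)$. The remaining graph is regular
of degree $m=n-c+1$. Give each of its edges weight $1/m$.

For each $c'>c$, consider the alternating $(c,c')$-cycles of length at most
$2g$ whose vertices all have depth greater than $g(c-1)$. They are disjoint
and lie in the remaining graph. On each of them add $1/m$ to the $c$-edges
and subtract $1/m$ from the $c'$-edges. The weights stay in $[0,1]$ and have
sum one at each vertex. At a vertex of depth greater than $gc$, the $c$-edge
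now has weight one. By \eqref{eq:round} we obtain the matching for colour
$c$, and the induction continues.
\end{proof}

\section{Switches in the directed lattice}\label{sec:lattice}
\subsection{A periodic colouring}
Let $n$ be odd, and index the standard basis $e_i$ of $\Z^n$ and the colours
by $i\in\Z_n$. Put $h(x)=\sum_i x_i\in\Z$ and $\pi(x)=\sum_i i x_i\in\Z_n$.
We call $h$ the \emph{height}. Give the arc $x\to x+e_i$ the colour
\begin{equation}\label{eq:pattern}
 \omega(x,i)=2\pi(x)+i-\lfloor h(x)/2\rfloor\pmod n.
\end{equation}
A \emph{strand} is a two-way infinite monochromatic path. A \emph{level} is
the part of the split graph between two consecutive heights.

\begin{lemma}\label{lem:pattern}
The colouring $\omega$ is a factorization, invariant under $2n\Z^n$. Every
strand is invariant under translation by $z=2\sum_i e_i$. In the split
graph, every two-coloured component is a cycle of length at most $2n$.
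\end{lemma}
\begin{proof}
In terms of the head $y=x+e_i$, the colour is
$2\pi(y)-i-\lfloor(h(y)-1)/2\rfloor$. Thus $\omega$ is proper at tails and
at heads. Its periodicity is immediate.

If a strand leaves height $h$ in direction $i_h$, then $i_{h+1}=-i_h$ for
even $h$ and $i_{h+1}=1-i_h$ for odd $h$. Hence $i_{h+2}=i_h+(-1)^h$. In any
$2n$ consecutive steps, each direction is therefore used twice.

On a fixed level, absorb the term $\lfloor h/2\rfloor$ into the names of the
colours. From a tail with $\pi=p$, colour $c$ leaves in direction $i=c-2p$.
Colour $c'$ enters the resulting head in direction $i-(c'-c)$, from a tail
with $\pi=p+c'-c$. Let $q$ be the order of $c'-c$ in $\Z_n$. Since $n$ is
odd, in $q$ such double steps the forward directions run once through a
coset of $\langle c'-c\rangle$. The backward directions run once through the
same coset, so the walk closes.
\end{proof}

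A \emph{finite recolouring} is a factorization differing from $\omega$ on
finitely many arcs.

\subsection{Planting a closed subgraph}
\begin{lemma}\label{lem:plant}
Let $j\in\{2,3\}$, let $J$ be a set of $j$ colours, and let $H$ be a finite
connected $j$-regular subgraph of a level. If $n$ is sufficiently large in
terms of the number of edges of $H$, then every proper colouring of $H$ by
$J$ extends to a finite recolouring of that level.
\end{lemma}
\begin{proof}
Start with weight one on the edges whose colours lie in $J$, and zero
elsewhere. Take a large ball around $H$. For every $c\in J$ and
$c'\notin J$, transfer weight $1/n$ from the $c$-edges to the $c'$-edges on
each $(c,c')$-cycle meeting the ball. All vertex sums remain $j$, and every
edge of the ball now has weight $j/n$.

Call a direction \emph{fresh} if $H$ does not use it. Let $E_0$ be the set
of edges that meet $V(H)$ and have a direction that is not fresh. Its size
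is bounded independently of $n$. An edge $e\in E_0$ with tail $x$ and head
$y$, together with distinct fresh directions $a,b$, determines the hexagon
\[
 x,\quad y,\quad y-e_b,\quad y-e_b+e_a,\quad x-e_b+e_a,\quad x+e_a.
\]
Give its edges alternating signs, positive on $e$, and let $\xi_e$ be the
average of these sign vectors over $(a,b)$. Add $(1-j/n)\xi_e$ to the
weights if $e\in H$, and add $-(j/n)\xi_e$ if $e\in E_0\setminus H$. Vertex
sums are unchanged.

The edges of $H$ now have weight one, and the other edges of $E_0$ have
weight zero. At a vertex of $H$, the edges in fresh directions have equal
weights by symmetry, so these weights are zero too. Every other weight has
changed by $O(n^{-2})$. Indeed, each of the three hexagon edges not touching
$e$ determines both $a$ and $b$. An edge touching $e$ at a vertex outside
$H$ determines one of them, and then the coefficient of $\xi_e$ is $O(1/n)$.
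For large $n$ all weights are consequently in $[0,1]$.

By \eqref{eq:round}, there is a spanning $j$-regular subgraph having $H$ as
a component and differing only finitely from the subgraph coloured by $J$.
Apply Lemma~\ref{lem:complete} separately to it and to its complement,
retaining the labels of $\omega$ outside a finite set. Finally give the
component $H$ the prescribed colouring.
\end{proof}

\subsection{Transposing two strands}
A finite recolouring induces a finitely supported permutation of the
strands of each colour: enter along a strand far below the changes, and see
along which strand one leaves. Let $\Gamma$ be the set of all resulting
$n$-tuples of permutations. Translation by $z$ fixes every strand, so we may
compose recolourings by placing suitable translates one above another. All
elements have finite order, and thus $\Gamma$ is a group.

\begin{proposition}\label{prop:transposition}
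There is an odd integer $n_0\ge7$ such that, for every odd $n\ge n_0$, the
group $\Gamma$ contains every transposition of two strands of one colour,
acting trivially on the other colours.
\end{proposition}
\begin{proof}
Identify the strands of each colour with the vertices of height zero.
Consider two colourings of a subgraph $H$ as in Lemma~\ref{lem:plant}, on
the level above these vertices. They can be extended identically outside
$H$. The quotient of the two resulting elements of $\Gamma$ acts in each
colour by comparing its two perfect matchings of $H$.

\emph{Even permutations.}
For distinct directions $a,b,g$, there is a hexagon with tails $x$,
$x+e_a-e_b$ and $x+e_g-e_b$. Exchanging two colours $c,c'$ around it gives a
$3$-cycle on these tails in colour $c$, and its inverse in colour $c'$. Take
a second hexagon through $x$, using three other directions and colours
$c,c''$, with $c''\ne c'$. The commutator acts only in colour $c$. There it
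is a $3$-cycle on $x$ and one further tail of each hexagon, and either tail
can be obtained by inverting the corresponding element. Hence we have a
$3$-cycle on
\[
 \{x,\ x+e_a-e_b,\ x+e_{a'}-e_{b'}\}
\]
for all distinct $a,b,a',b'$. These triples form a connected hypergraph on
the vertices of height zero. Their $3$-cycles therefore generate every
finitely supported even permutation of the strands of colour $c$.

\emph{Signs.}
Choose three colours, named $1,2,3$ modulo three, and six distinct basis
vectors $u_1,v_1,u_2,v_2,u_3,v_3$. For each $j$ take the path from $0$ with
steps
\[
 u_j,\ -v_j,\ u_{j+1},\ -v_{j+1},\ u_{j+2},\ -v_{j+2}.
\]
The three paths have the same ends and disjoint interiors. Colour path $j$
alternately $j,j+1$, beginning with $j$. This is a proper colouring, and a
second one is obtained by exchanging the two colours on every path. In each
colour, the old and new edges form a cycle of length twelve. The change is
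thus a $6$-cycle on tails, and is odd in all three colours.

We extend this graph to a cubic graph $H$, with the same colours on all
added edges in both colourings. First add one isolated tail. Each colour is
then missing at three tails and three heads; pair these up. For a pair
$(x,y)$ missing colour $c$, take a path $P$ from $x$ to $y$ in the level,
using directions already introduced. Take two new basis vectors $f,f'$, and
join $x$ to $y$ by
\[
 x,\quad x+f,\quad P+f-f',\quad y-f',\quad y.
\]
Give colour $c$ to the odd-numbered edges of this path.

Consider an even-numbered edge, with tail $p$ and direction vector $g$, and
take four new basis vectors $f_1,\ldots,f_4$. The vertices
\[
 p-f_1-f_2+\sum_{f\in A}f,\qquad
 A\subseteq\{g,f_1,\ldots,f_4\},\quad |A|\in\{2,3\},
\]
span a cubic bipartite graph containing that edge. Colour this graph
properly so that the edge has colour $c$, and then delete the edge. Do this
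for every even-numbered edge and every pair. The new directions ensure that
the added pieces meet only where intended. The resulting $H$ is connected
and cubic, and its size is bounded by an absolute constant.

For large $n$, Lemma~\ref{lem:plant} now gives an element of $\Gamma$ that
is odd in exactly three prescribed colours. The characteristic vectors of
triples span $\Z_2^n$ when $n\ge4$. Since all even permutations are already
available in each colour separately, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:periodic}
For every odd $n\ge n_0$ there are $\rho$, a multiple $M$ of $2n$, and an
$M\Z^n$-invariant family of arc-disjoint switches for $\omega$ with the
following property. Each switch has diameter at most $\rho$. For all
$x,i,c$, either $x$ and $x+e_i$ lie on the same strand of colour $c$, or
some $c$-switch within the ball of radius $\rho$ about $x$ has its active
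paths on their two strands.
\end{corollary}
\begin{proof}
A recolouring from Proposition~\ref{prop:transposition} gives a switch: take
the segments, between two sufficiently distant heights, of all strands that
it changes.

Up to translation by $2n\Z^n$, there are finitely many pairs of strands to
consider. Choose one switch for each type. Let $M_1$ be a multiple of $2n$
larger than their diameters. The pairs fall into finitely many orbits, say
$q$, under the lattice $L=\{v\in M_1\Z^n:h(v)=0\}$. For each orbit take the
$L$-translates of one corresponding switch; these are disjoint. Translating
by multiples of $z$, put the $q$ families into disjoint bands of heights,
and then repeat this arrangement with a sufficiently large period along
$z$. The whole family is invariant under a subgroup of finite index in
$\Z^n$, which provides $M$ and $\rho$.
\end{proof}

\section{Tori with marked arcs}\label{sec:cell}
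We now transfer the lattice switches to tori. The marked arcs will later be
given to other teams, so they cannot be used for linking.

\begin{proposition}\label{prop:cell}
For every odd $n\ge n_0$ there are $T$ and $\Lambda$ with the following
property. Let $K$ be an $n$-dimensional torus with sides at least $\Lambda$.
Mark some arcs, with tails at pairwise distance greater than $T$, and
prescribe their colours. Then $K$ has a factorization with these colours,
and a family of arc-disjoint switches containing no marked arc, such that
the following holds in every flat cover of $K$. The switches lift to
switches, and for every colour $c$, the ends of every arc are $c$-linked
without using a lift of a marked arc.
\end{proposition}
\begin{proof}
Take $M$ and $\rho\ge30n^2$ from Corollary~\ref{cor:periodic}. Put
$W=100n\rho$ and $T=100W$, and let $\Lambda$ be large in terms of $M$ and
$T$. Balls of radius $T$ in $K$, and in its flat covers, are copies of
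lattice balls.

\emph{The colouring.}
Choose characters $\chi_i:K\to\R/\Z$, for $i\in\Z_n$, such that
\[
 \chi_i(e_j)=\frac{\delta_{ij}}M+\frac1{2MW}+\eta_{ij},
 \qquad |\eta_{ij}|\le\frac1\Lambda.
\]
Define $\varphi:K\to\Z_M^n$ by $\varphi_i(x)=\lfloor M\chi_i(x)\rfloor$.
Call the arc $x\to x+e_j$ \emph{regular} if
$\varphi(x+e_j)=\varphi(x)+e_j$, and label it $\omega(\varphi(x),j)$ whether
or not it is regular. In a ball containing only regular arcs, this labelling
is a translate of $\omega$.

In the ball of radius $10n^2$ about each marked tail, replace the labelling
by a copy of $\omega$, with its colours shifted to give the marked arc its
prescribed colour. Apply Lemma~\ref{lem:complete} to the split graph, with
$g=n$. By Lemma~\ref{lem:pattern}, the resulting factorization retains the
prescribed colours. It also retains the labels at distance greater than
$\rho$ from all irregular and marked arcs.

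Call a vertex \emph{clear} if its distance from those arcs exceeds $2\rho$.
Using $\varphi$, copy from Corollary~\ref{cor:periodic} all switches lying
in a ball of radius $\rho$ about a clear vertex. They avoid the marked arcs.
They are also arc-disjoint, since the direction of an arc and the value of
$\varphi$ at its tail determine the switch containing it. For every clear
$x$ and all $c,j$, the vertices $x$ and $x+e_j$ are now $c$-linked near $x$.

\emph{The walls.}
Fix a vertex, take it as the origin, and identify its ball of radius $T/3$
with a lattice ball. This ball contains at most one marked tail. Within it,
\[
 M\chi_i(x)\equiv\text{constant}+x_i+\frac{h(x)}{2W}+\varepsilon_i(x)
 \pmod M,\qquad |\varepsilon_i(x)|<\frac1{8W}.
\]
An arc can therefore be irregular only when, for some $i$, the quantity
$\text{constant}+h/(2W)$ is within $1/W$ of an integer. Among any $W$
consecutive heights this happens at most $5n$ times. By the choice of $W$,
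there is a height in $[2,W]$ at which every vertex within distance $10W$ of
the origin is clear. There is also such a height in $[-W,-2]$.

\emph{Linking.}
Fix $c$. Let $x,x'$ be two vertices of equal height, zero or one, within
distance three of the origin. Follow colour $c$ forwards from both until
they reach the upper clear height, or backwards until they reach the lower
one. There is at most one marked arc, and it lies above or below their
common height. One of these two choices therefore avoids it for both paths.
The two endpoints can be joined by steps $+e_i,-e_j$, alternating between
the clear height and the next one. Every arc of this zigzag has a clear
tail. Thus $x$ and $x'$ are $c$-linked without the marked arc.

Choose $x\in\{0,e_1-e_2\}$ whose outgoing arc of colour $c$ is unmarked, and
let $y$ be the head of that arc. For every $j$, we have linked $0$ to $x$,
$x$ to $y$, and $y$ to $e_j$. The entire argument takes place inside the
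lattice ball, so it lifts to every flat cover.
\end{proof}

From now on, fix $T$ and $\Lambda\ge100$ large enough for the conclusion of
Proposition~\ref{prop:cell} to hold for all odd $n$ with $n_0\le n\le9n_0$.
These are absolute constants. Taking no marked arcs and using
Lemma~\ref{lem:merge} gives the following special case.

\begin{corollary}\label{cor:long}
A torus of dimension $n_0$ or $n_0+2$ with sides at least $\Lambda$ has a
Hamilton decomposition.
\end{corollary}

\section{Factorizations with long cycles}\label{sec:long}
\begin{lemma}\label{lem:base}
Every torus of sufficiently large dimension has a factorization whose
cycles all have length at least $\Lambda$.
\end{lemma}
\begin{proof}
The square $\vec C_m\ba\vec C_m$ has a Hamilton decomposition for every
$m\ge2$~\cite[Section~2]{Park}. The Cartesian square of a
Hamilton-decomposable digraph splits into spanning copies of such a torus.
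Hence $\vec C_m^{\,\square b}$ is Hamilton-decomposable whenever $b$ is a
power of two. Fix such a $b$ with $2^b\ge\Lambda$.

Group the sides shorter than $\Lambda$ into sets of $b$ equal sides, as far
as possible, and decompose each resulting torus. Together with the long
sides, these form \emph{blocks} factorized into cycles of length at least
$\Lambda$. Fewer than $b\Lambda$ short sides remain. In large dimension we
can assign four different blocks to each of them, and choose one $1$-factor
from each assigned block. It now suffices to treat a five-dimensional torus
with one side $m<\Lambda$ and four sides at least $\Lambda$.

Write $a$ for the short direction and $u,v,u',v'$ for the others. Choose a
character $\chi$ with
\[
 \chi(a)=\tfrac1m,\quad \chi(u)=\tfrac1m+p,\quad \chi(v)=\tfrac1m-q,\quad
 \chi(u')=\tfrac1m+p',\quad \chi(v')=\tfrac1m-q',
\]
where $p,q,p',q'\in[0.3,0.31]$. This is possible because $\Lambda\ge100$.
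Divide $[0,1)$ into consecutive half-open intervals of lengths $1-p-q$, $q$
and $p$. At $x$ use direction $a$, $u$ or $v$, respectively, according to
the interval containing $\chi(x)$. On character values, this exchanges the
last two intervals and then adds $1/m$. The image intervals are disjoint, so
the rule defines a $1$-factor.

Define a second $1$-factor in the same way with $a,u',v'$, rotating its
intervals so that direction $a$ is used on $[p'+q',1)$. The two intervals on
which $a$ is used are disjoint. Each has length less than $1/2$, and their
union omits a single interval of length less than $1/2$. The character
values on a line in direction $a$ form a coset of $(1/m)\Z/\Z$, which is
contained in no interval of length less than $1/2$. Every such line thus
meets one of the two $1$-factors and is contained in neither.

Complete these disjoint $1$-factors to a factorization. No line in direction
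$a$ is monochromatic. Every monochromatic cycle therefore uses a long
direction, and has length at least $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:boost}
There is $c>0$ such that every torus of sufficiently large dimension $N$ has
a factorization whose cycles all have length at least $2^{c\sqrt N}$.
\end{lemma}
\begin{proof}
Put $n=n_0$, and let $N_0$ be large. We show by induction that cycle length
$\Lambda^{n^i}$ is attainable whenever $N\ge(4n)^iN_0$. The case $i=0$ is
Lemma~\ref{lem:base}.

For the inductive step write $N=na+(n+2)a'$ with $a,a'\ge N/(4n)$. This is
possible for large $N$ because $n$ and $n+2$ are coprime. Regard the torus
as a product of $n$ tori of dimension $a$ and $n+2$ tori of dimension $a'$,
and factorize each by induction. Group together the $t$th $1$-factors of the
first $n$ tori, for each $t$, and do the same for the remaining $n+2$.
Corollary~\ref{cor:long} decomposes every orbit of each group into Hamilton
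cycles. The lower bound on cycle lengths is thereby raised at least to its
$n$th power. Since $n^i\ge\sqrt{(4n)^i}$, the assertion follows.
\end{proof}

\section{Connecting the cells}\label{sec:connect}
Put $Q=10^4n_0^2$. This section proves the following reduction.

\begin{proposition}\label{prop:reduction}
There are absolute constants $C_1$ and $k_0$ with the following property.
Let $D$ have degree $k\ge k_0$ and be a Cartesian product of $6Q$ connected
regular digraphs, each of degree $(1\pm10^{-2})k/(6Q)$. Suppose that each of
these has a factorization whose cycles all have length at least $k^{C_1}$.
Then every connected flat cover of $D$ has a Hamilton decomposition.
\end{proposition}

We call the $6Q$ digraphs \emph{parts}, and the $1$-factors in their given
factorizations \emph{generators}. Generators in distinct parts commute. Two
generators in the same part need not commute.

\subsection{Teams}\label{sec:teams}
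Divide the parts into six \emph{blocks} of $Q$ parts, indexed by a
\emph{half} $\sigma\in\{0,1\}$ and a \emph{class} $\alpha\in\Z_3$. We first
partition the generators of each half into \emph{teams} such that
\begin{enumerate}
\item each team has odd size, and between $n_0$ and $3n_0$ generators in
each class;
\item no team has two generators from the same part.
\end{enumerate}

For one half, choose the number $a$ of teams within one of $k/(12n_0)$, and
congruent modulo two to the degree of that half. Divide the number of
generators in each class as evenly as possible among the teams. An even
number of teams have even size. Pair these and transfer one place within
each pair, obtaining the sizes required by (i).

Every part has degree at most $a/(100n_0)$. If $x_1,\ldots,x_a$ are the team
sizes in one class, then $\sum_t\min(x_t,j)$ is at least the total degree of
any $j$ parts of that block. Indeed, it is at least $a$ for $1\le j\le3n_0$,
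and it is the degree of the whole block for $j\ge3n_0$. The Gale--Ryser
theorem~\cite{Ryser} therefore gives an assignment satisfying (ii). Call it
the \emph{standard assignment}.

For each team $t$ and each generator $w$ of its half outside $t$, we define
a \emph{variant} of this assignment on the block of $w$. Let $t'$ own $w$.
Choose a generator $s$ of $t$ in this block, taking it in the part of $w$ if
there is one there. Choose a team $t''$ sharing no part of this block with
$t$ or $t'$. Such a team exists, since the parts of $t$ and $t'$ meet at
most $6a/100$ teams. Let $g$ be one of its generators in the block. Give $w$
to $t$, $s$ to $t''$, and $g$ to $t'$. Conditions (i) and (ii) persist, and
each team has replaced at most one generator.

Assign to the variants on block $(\sigma,\alpha)$ distinct vertices of the
product of the parts in block $(1-\sigma,\alpha+1)$. There are at most $k^2$
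variants, so we can leave some vertex unassigned. At a vertex of $D$, use on
block $(\sigma,\alpha)$ the variant specified by its coordinates in block
$(1-\sigma,\alpha+1)$. If there is none, use the standard assignment.

The generators of a team now depend only on coordinates in the opposite
half, and they leave those coordinates fixed. The arcs of a team therefore
form disjoint tori, which we call \emph{cells}. These have odd dimension
between $3n_0$ and $9n_0$, and sides at least $k^{C_1}$. Give each team as
many colours as it has generators.

\subsection{An interval exchange}
The next lemma exchanges arcs between two teams. It does not require any
relation among the cycle lengths.

\begin{lemma}\label{lem:exchange}
In a three-dimensional torus with directions $w,s_1,s_2$ and sides at least
$10^3T^2$, there are a vertex set $X$ and a map $s:X\to\{s_1,s_2\}$ such that
\begin{enumerate}
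\item $x\mapsto x+s(x)$ is a bijection from $X$ to $X+w$;
\item $X$ meets every $\langle s_1,s_2\rangle$-coset;
\item two vertices of $X$ in the same $\langle s_1,s_2\rangle$-coset, or in
the same $\langle w\rangle$-coset, have distance greater than $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a character with $\chi(w)=\theta$, $\chi(s_1)=\theta+\delta_1$ and
$\chi(s_2)=\theta-\delta_2$, where
\[
 \frac1{20T}\le\theta\le\frac1{10T},\qquad
 \frac\theta{20T}\le\delta_1,\delta_2\le\frac\theta{10T}.
\]
Put $\delta=\delta_1+\delta_2$ and $X=\chi^{-1}[0,\delta)$. Use $s_1$ on
$\chi^{-1}[0,\delta_2)$ and $s_2$ on the rest of $X$. The image intervals
are $\theta+[\delta_1,\delta)$ and $\theta+[0,\delta_1)$, which proves (i).
Since $\chi(s_1-s_2)=\delta$, repeated addition of $s_1-s_2$ takes every
vertex into $X$. This proves (ii).

For $0<|i|+|j|\le T$, the number
$\chi(is_1+js_2)=(i+j)\theta+i\delta_1-j\delta_2$ has distance at least
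$\delta$ from $\Z$. If $i+j\ne0$, the first term dominates; if $i+j=0$, the
number is $i\delta$. The same bound holds for $\chi(iw)$ when $0<|i|\le T$.
Two values in $[0,\delta)$ differ by less than $\delta$, giving (iii).
\end{proof}

\subsection{Placing the exchanges}\label{sec:placing}
For $\beta\in\Z_3$, let $V_\beta$ be the product of all parts of class
$\beta$, in both halves. For each generator $w$, consider the product of the
other $Q-1$ parts in its block. Give its vertices at most $(2k+1)^T$
\emph{types}, so that distinct vertices at distance at most $T$ have
different types. We speak also of the $w$-type of a vertex of $D$, meaning
the type of these coordinates.

A \emph{task} is a triple $e=(R,w,\gamma)$, where $R$ is a colour, $w$ is a
generator in the half opposite to that of $R$, and $\gamma$ is a $w$-type.
Its class is the class of $w$. There are at most $k^2(2k+1)^T$ tasks.

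For every task $e$ and every class $\beta$, choose a set
$Z_{e,\beta}\subseteq V_\beta$ meeting every cycle of every generator of
class $\beta$. We require that, for fixed $\beta$, these sets be disjoint
and all their points be at pairwise distance greater than $T$. To make this
choice, use Haxell's theorem~\cite{Haxell}: if the vertices of a graph of
maximum degree $\Delta$ are partitioned into sets of size at least
$2\Delta$, there is an independent set meeting each of them. Take one set
for each pair consisting of a task and a generator cycle, with a candidate
for each vertex of that cycle. Join candidates at distance at most $T$. The
maximum degree is at most $(2k+1)^{2T+3}$, whereas each set has size at
least $k^{C_1}$. A sufficiently large absolute $C_1$ therefore suffices.

Fix a task $e=(R,w,\gamma)$ of class $\alpha$, with $R$ in half $\sigma$.
Each choice of points in $Z_{e,\alpha+1}$ and $Z_{e,\alpha-1}$ specifies a
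copy of $V_\alpha$ in $D$. On this copy, both assignments of class $\alpha$
are constant, since they depend on coordinates of class $\alpha+1$. Choose
two generators $s_1,s_2$ of class $\alpha$ in the team of $R$. Also choose a
colour $B$ of the team owning $w$.

The class-$\alpha$ generators of the team of $R$ partition the product of
block $(\sigma,\alpha)$ into tori. In each torus choose one
$\langle s_1,s_2\rangle$-orbit. Take its product with each $w$-cycle of type
$\gamma$ in block $(1-\sigma,\alpha)$, and apply Lemma~\ref{lem:exchange} to
the resulting three-dimensional torus. For every $x\in X$, mark the arc in
direction $s(x)$ with colour $R$, and the arc in direction $w$ with colour
$B$. Do this for all tasks and all the specified copies.

\begin{lemma}\label{lem:isolated}
No arc is marked twice, and the tails of the marked arcs in any one cell
have pairwise distance greater than $T$ in that cell.
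\end{lemma}
\begin{proof}
Suppose that two marks in one cell have tails at distance at most $T$.
Choose a class $\beta$ different from the classes of both tasks. Their
coordinates in $V_\beta$ belong to the corresponding sets $Z_{e,\beta}$, so
the tasks coincide. The same separation property then shows that both tails
lie in the same copy of $V_\alpha$.

If the cell belongs to the team of $R$, the tails have equal coordinates in
the opposite half. They lie in one orbit of that team's class-$\alpha$
generators, and hence in the same chosen $\langle s_1,s_2\rangle$-orbit.
Lemma~\ref{lem:exchange}(iii) shows that the marks coincide.

Otherwise the cell belongs to the team of $B$, and the tails have equal
coordinates in half $\sigma$. They have the same $w$-type and are at
distance at most $T$. Thus they can differ only in the part containing $w$.
The cell has just one generator in that part, so they lie on the same
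$w$-cycle. Again Lemma~\ref{lem:exchange}(iii) applies.
\end{proof}

\subsection{Linking every colour}
\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By Lemma~\ref{lem:isolated}, we can apply Proposition~\ref{prop:cell} to
every cell. We obtain a factorization of $D$ and arc-disjoint switches
avoiding the marks. For each set $X$ above, exchange the colours of its
marked arcs: its $w$-arcs receive $R$ and its $s$-arcs receive $B$. By
Lemma~\ref{lem:exchange}(i), this preserves the factorization. The switches
are unaffected.

Lift everything to the given connected flat cover, and fix a colour $R$.
Write $\sim$ for being $R$-linked, and use the same letters for generators
and their lifts. We prove that $x\sim gx$ for every vertex $x$ of the cover
and every generator $g$.

\emph{Generators currently in the team of $R$.}
For these the assertion follows from Proposition~\ref{prop:cell}.

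\emph{Generators in the opposite half.}
Let $w$ be such a generator, of class $\alpha$, and let $e=(R,w,\gamma)$,
where $\gamma$ is the $w$-type of $x$. At $x$ and $wx$, the team of $R$ has
the same generators in classes $\alpha$ and $\alpha+1$. In class $\alpha-1$,
each of its two generator sets differs from the standard set by at most one
replacement. They therefore have a generator in common.

Use a common generator in each of the classes $\alpha+1$ and $\alpha-1$ to
move the corresponding coordinates into $Z_{e,\alpha+1}$ and
$Z_{e,\alpha-1}$. Then use the team's class-$\alpha$ generators to reach the
chosen $\langle s_1,s_2\rangle$-orbit and, by Lemma~\ref{lem:exchange}(ii),
a lift of a point of $X$. All these moves fix the opposite half. We have
found a word $u$ in generators belonging to the team at both $x$ and $wx$,
such that the $w$-arc at $ux$ has colour $R$. Flatness gives
\[
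 x\sim ux\sim wux=uwx\sim wx.
\]

\emph{The remaining generators in the half of $R$.}
Let $g$ be one of these. The parts are connected, so a word $u$ in
generators of the opposite half takes $x$ to a vertex where $g$ belongs to
the team of $R$. Such a vertex exists by the construction of the variants.
The two preceding cases give
\[
 x\sim ux\sim gux=ugx\sim gx.
\]

Since the cover is connected, all its vertices are $R$-linked. This holds
for every colour, and Lemma~\ref{lem:merge} completes the proof.
\end{proof}

\section{Completion of the proof and consequences}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta=\max_i d_i$. If $C$ is large, \eqref{eq:balance} forces $k$ to
be large and $\Delta/k$ to be small. Adding the factors successively to a
part of least current degree, we can group them into $6Q$ parts whose
degrees differ by at most $\Delta$. These satisfy the degree condition of
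Proposition~\ref{prop:reduction}. A flat cover of the original product is
flat for this grouping too.

\emph{First pass.}
Suppose that all the factors are directed cycles. Each part is then a torus
of dimension at least $k/(7Q)$. For large $k$, Lemma~\ref{lem:boost} gives
it a factorization with cycles of length at least $k^{C_1}$, and
Proposition~\ref{prop:reduction} applies. Thus every torus of dimension
$N\ge r_0$ has a Hamilton decomposition, for some absolute $r_0$. Its cycles
have length at least $2^N$.

\emph{Second pass.}
For general factors, factorize each $D_i$ arbitrarily. Within one part, list
the resulting $1$-factors in order of $i$, and distribute them cyclically
into $\Delta$ groups. No group receives two $1$-factors from the same $D_i$.
The orbits of each group are therefore tori, of dimension
\[
 N\ge\frac{k}{7Q\Delta}-1\ge\frac{C\log k}{8Q}.
\]
For large $C$ we have $N\ge r_0$ and $2^N\ge k^{C_1}$. By the first pass,
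every part has a factorization with cycles of length at least $k^{C_1}$.
A second application of Proposition~\ref{prop:reduction} proves the theorem.
\end{proof}

Corollaries~\ref{cor:tori} and~\ref{cor:powers} are direct special cases.
After increasing $r_0$ if necessary, Corollary~\ref{cor:minimal} is the case
of singleton sets in the next statement.

\begin{corollary}\label{cor:cayley}
Let $S=S_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}S_r$ generate a finite
abelian group $G$, with $k=|S|\ge2$. Suppose that
$1\le|S_i|\le k/(C\log k)$ and $S_i\cap\langle S\setminus S_i\rangle=\varnothing$
for every $i$. Then $\Cay(G,S)$ has a Hamilton decomposition.
\end{corollary}
\begin{proof}
Put $G_i=G/\langle S\setminus S_i\rangle$. The images of $S_i$ form a
generating multiset of nonzero elements of $G_i$. Under the homomorphism
$G\to\prod_iG_i$, an element of $S_i$ is zero in every other coordinate. The
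homomorphism is consequently onto, and makes $\Cay(G,S)$ a cover of the
product of the digraphs $\Cay(G_i,S_i)$. The cover is flat because $G$ is
abelian.
\end{proof}

Euler orientations give the corresponding theorem for products of connected
undirected regular graphs of even degrees. The following examples show two
limits of the directed result.

\begin{example}[The logarithm is necessary]\label{ex:sharp}
Let $d=4^r$. On vertices $0,1,2,3$, put $d-1$ arcs in each direction on the
pairs $01$ and $23$, and one arc in each direction on the pairs $12$ and
$30$. This gives a connected digraph $F$ of degree $d$. The product
$F^{\square r}$ has degree $k=r4^r$, and $d\le3k/\log k$. Only
$2\cdot4^{r-1}<k$ arcs leave the set of vertices whose first coordinate lies
in $\{0,1\}$. Hence there is no Hamilton decomposition.
\end{example}

\begin{example}[Large outdegree is not sufficient]\label{ex:dense}
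Let $G=\Z_{2m}\times\Z_3$, and let $S$ consist of $(0,1)$ and all $(j,0)$
with $j$ odd. A Hamilton cycle uses $(0,1)$ a positive multiple of three
times. Its other arcs are even in number, and its length is $6m$. It
therefore uses $(0,1)$ at least six times. There are only $6m$ such arcs, so
at most $m$ Hamilton cycles are arc-disjoint, whereas $|S|=m+1$.
Corollary~\ref{cor:minimal} thus cannot be extended to all large generating
sets.
\end{example}

\section{Further questions}\label{sec:questions}
Our method needs many directions, both for the lattice switches and for
removing short cycles. It does not decide the case of a small number of
unequal sides.

\begin{question}
Does every product of at least three directed cycles, each of length at
least three, have a Hamilton decomposition?
\end{question}

In Example~\ref{ex:dense}, all but one of the generators fill a coset of a
subgroup, and there are too few arcs of the last generator.

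\begin{question}
For sufficiently large outdegree, is every connected abelian Cayley digraph
Hamilton-decomposable unless its connection set consists of a full coset and
one further element?
\end{question}

\end{document}
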